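# Short proofs of the Deroin–Dupont theorems on Levi-flats and minimal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deroin and Dupont proved that a surface of general type contains no Anosov Levi-flat hypersurface, and that certain minimal sets in such a surface have large Hausdorff dimension. Their proofs use the ergodic theory of leafwise Brownian motion. We prove both theorems from a single pluricanonical form, the first by Green's identity and the second by Jensen's formula. Both proofs work whenever the Kodaira dimension is positive.

## 1. Introduction

Let $S$ be a compact connected complex surface. A *Levi-flat* is a closed real hypersurface foliated by complex curves. It is *Anosov* if this foliation is topologically conjugate to the weak stable foliation of an Anosov flow. A *minimal set* of a singular holomorphic foliation of $S$ is a nonempty compact union of leaves, disjoint from the singularities, in which every leaf is dense. "Invariant measure" means nonzero transverse invariant measure.

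We write $\kappa(S)\ge1$ if $h^0(S,nK_S)\ge2$ for some $n\ge1$. Surfaces of general type have this property.

**Theorem A.** *If $\kappa(S)\ge1$, no $C^1$ Levi-flat, embedded or immersed in $S$, is Anosov.*

**Theorem B.** *Let $\kappa(S)\ge1$, and let $M\subset S$ be a minimal set with no invariant measure and with a simply connected leaf. Then $\dim_H M>3$, unless $M$ is a real-analytic Levi-flat. In that case the holonomy pseudogroup is not discrete, and the foliation is ergodic for Lebesgue measure on $M$.*

**Corollary C.** *A $C^2$ Levi-flat in a surface of general type carries none of the geometries $\mathbb S^3$, $\mathbb S^2\times\mathbb R$, $\mathbb R^3$, Nil, Sol, and is not a quotient of $\mathrm{PSL}(2,\mathbb R)$ by a lattice.*

**Previous proofs.** For surfaces of general type these are Theorems 1.2, 1.1 and 1.3 of Deroin and Dupont [DD]. They bound the Lyapunov exponent of a harmonic measure, using intersection theory of harmonic currents and the minimal model of $S$.

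- For Theorem A they obtain an opposite bound from Ancona's shadowing theorem and from Deroin and Kleptsyn's comparison of Brownian motions on nearby leaves [DK].
- For Theorem B they use Kaimanovich entropy, the contraction and unique ergodicity theorems of [DK], Ivashkovich's theorem on vanishing cycles, and the flows of Loray and Rebelo [LR].

Canales González [CG] gave another proof for real-analytic hyperbolic torus bundles. Deroin, Dupont and Kleptsyn [DDK] recovered the dimension estimate behind Theorem B from a dimension formula for harmonic currents, again using Brownian motion. I know of no other proofs.

**What is new.** The proofs below use none of these tools, and they weaken "general type" to $\kappa(S)\ge1$. The new steps are identity (2), which replaces all the ergodic theory in Theorem A, and the counting argument of Proposition 3, which does the same for Theorem B. Besides standard facts, we quote Candel's uniformization theorem and, for Theorem B, the existence of one hyperbolic holonomy map. Both are general results on foliations, and both are also used in [DD].

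The idea of straightening Anosov orbits and the deduction of Corollary C are taken from [DD]. Integral formulas were applied to Levi-flats in positively curved surfaces in [De, AB].

## 2. Preliminaries

Let $M$ be a $C^1$ Levi-flat or a minimal set. It has foliated charts $(z,t)\mapsto\Phi(z,t)\in S$ that are $C^1$ and holomorphic in $z$. For a Levi-flat, $t$ is real and the $C^1$ regularity is the theorem of [BF]. For a minimal set, $t$ is complex and $\Phi$ is holomorphic.

Fix a hermitian metric on $S$. The unit disc $\mathbb D$ and the upper half-plane $\mathbb H$ have curvature $-1$. The letters $c,C$ denote positive constants that may change from line to line.

**(U) Candel's theorem [Ca].** *Suppose every invariant measure has negative Euler characteristic, for instance because there is none. Then all leaves are hyperbolic, their Poincaré metric is continuous on $M$, and the set $\mathcal U$ of holomorphic universal coverings $\pi:\mathbb D\to\text{leaf}$ is compact for locally uniform convergence.*

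Path lifting is continuous on $\mathcal U$: if $\pi_j\to\pi$ and leafwise paths $\gamma_j$ starting at $\pi_j(0)$ converge uniformly to $\gamma$, then their lifts from $0$ converge. To see this, cover the lift of $\gamma$ by finitely many discs that $\pi$ maps injectively into plaques, and use the convergence of the local inverses.

**Lemma 1.** *Suppose $\kappa(S)\ge1$ and $M$ has no invariant measure. Then some $\omega\in H^0(S,nK_S)$ vanishes at a point of $M$, but does not vanish identically on any plaque.*

*Proof.* Since $h^0(nK_S)\ge2$, some $\omega\ne0$ vanishes at a given point of $M$. If $\omega$ vanishes on a plaque, it vanishes on the whole leaf. The curve $\{\omega=0\}$ has finite area, while the plaques of a small flow box are disjoint and have area bounded below. So this leaf meets each box in finitely many plaques. It is therefore compact, and carries an invariant measure. ∎

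## 3. Proof of Theorem A

**Lemma 2.** *An Anosov Levi-flat $M$ has no invariant measure. It has an atlas of charts $(z,t)$, with $z=x+iy\in\mathbb H$ continuous and leafwise holomorphic and $t$ one of the original transverse coordinates, whose transitions are locally*
$$\tilde z=a(t)z+b(t),\qquad \tilde t=\beta(t).\tag{1}$$
*Here $a>0$ and $b\in\mathbb R$ are continuous, and $\beta$ is $C^1$.*

*Proof.* The product of an invariant measure with leafwise Riemannian area would be a finite measure that the flow contracts uniformly at large times. This is impossible, so (U) applies.

On a weak stable leaf, consider the 1-form that vanishes on the strong stable direction and equals $1$ on the generator of the flow. It is bounded, and it is closed because the flow permutes the strong stable curves. Its integral along an orbit is the elapsed time. Hence orbits lift to uniform quasi-geodesics in the universal cover of the leaf. Also, nearby points of this cover have forward orbits at bounded distance.

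The conjugacy lifts to uniform quasi-isometries between the universal covers of leaves, as one sees by cutting paths into pieces contained in plaques. So both properties hold in the Poincaré metric for the flow transported to $M$.

For $\pi\in\mathcal U$, let $\alpha_\pi$ be the lifted orbit starting at $0$. Uniformly in $\pi$ and $k\ge0$,
$$d(0,\alpha_\pi(k))\ge ck-C,\qquad d(\alpha_\pi(k),\alpha_\pi(k+1))\le C .$$
Thus $|\alpha_\pi(k+1)-\alpha_\pi(k)|\le Ce^{-ck}$. The continuous functions $\pi\mapsto\alpha_\pi(k)$ therefore converge uniformly to a continuous function $\xi:\mathcal U\to\partial\mathbb D$. The endpoint of a lifted orbit is a locally constant function of its starting point, so all orbits lifted by $\pi$ tend to $\xi(\pi)$.

The map $\pi\mapsto\pi(0)$ is a continuous bijection from the compact set $\{\xi=1\}$ to $M$, hence a homeomorphism. Identify $(\mathbb D,0,1)$ with $(\mathbb H,i,\infty)$. We obtain coverings $\pi_q:\mathbb H\to\text{leaf}$, continuous in $q\in M$, with $\pi_q(i)=q$ and with all lifted orbits tending to $\infty$.

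For a local transversal $q(t)$, the map $(z,t)\mapsto\pi_{q(t)}(z)$ is a chart for $z$ near $i$. On each plaque, two such charts differ by an automorphism of $\mathbb H$ fixing $\infty$. This gives (1). ∎

*Proof of Theorem A.* Suppose $M$ is Anosov, and take $\omega$ from Lemma 1. In an original chart put
$$f(z,t)=\omega\big((\partial_z\Phi\wedge\partial_t\Phi)^{\otimes n}\big),$$
with the exterior product taken over $\mathbb C$. This function is continuous and has the same zeros as $\omega$. It is holomorphic in $z$, because $\partial_t\Phi$ is a locally uniform limit of holomorphic difference quotients.

The expression $f\,(dz)^n(dt)^n$, with $dz$ taken along the leaves, does not depend on the chart. Rewrite it in the charts of Lemma 2, which requires differentiating only along the leaves. Then $\rho=|f|^{1/n}$ is continuous, is subharmonic in $z$, and transforms under (1) by $\rho=a|\beta'|\tilde\rho$.

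Let $\Delta=\partial_x^2+\partial_y^2$. By (1), the finite measure $\mu$ and the leafwise operator $P$ given by
$$d\mu=\frac{\rho}{y}\,dx\,dy\,dt,\qquad P\chi=y\,\Delta(y\chi)$$
are globally defined on $M$. Moreover $P1=y\Delta y=0$.

Take a finite partition of unity $\chi_j\ge0$, each compactly supported in a chart and with continuous leafwise derivatives of all orders. Normalized bump functions will do, since (1) preserves this regularity. Then
$$0=\int_M P1\,d\mu=\sum_j\int\Big(\iint\rho\,\Delta(y\chi_j)\,dx\,dy\Big)dt .\tag{2}$$
Each inner integral is continuous in $t$, and is nonnegative because $\rho$ is subharmonic. So each vanishes for every $t$. This says that the positive measure $\Delta\rho(\cdot,t)$ is zero on $\{\chi_j>0\}$. These sets cover $M$, so $\rho$ is harmonic on every plaque.

But $\rho\ge0$ has a zero. By the minimum principle it vanishes on a whole plaque, contradicting Lemma 1. ∎

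## 4. Proof of Theorem B

Leaves carry the Poincaré metric, which is comparable to the ambient metric by (U). We use two general facts.

**(H)** [DK, Corollary 1.3] *A minimal set with no invariant measure contains a leafwise loop whose holonomy has multiplier $\lambda$ with $0<|\lambda|<1$.*

Section 4.3 shows that (H) does not require Brownian motion either. The second fact is the distortion estimate of Schwartz and Sacksteder.

**(D)** *Let $\gamma:[0,\ell]\to M$ be a leafwise path of unit speed, and let $e^{\varphi(u)}$ be the norm of the derivative of holonomy along $\gamma|_{[0,u]}$. Put $W=\sum_{j=0}^{\lfloor\ell\rfloor}e^{\varphi(j)}$. Then the holonomy $h$ along $\gamma$ is defined and injective on a disc of radius $c/W$, where it satisfies $|h'|\le2|h'(0)|$.*

Indeed, $h$ is a composition of holonomies along paths of length at most $1$. Each is injective on a disc of fixed radius, where the logarithm of the modulus of its derivative is uniformly Lipschitz. If the bound holds for the first $j$ partial compositions, the radii of their images add up to at most $Cc$. For small $c$ the next map is then defined on the last image, and the accumulated distortion is at most $2$.

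By (H) and Koenigs linearization, there is a holomorphic transversal $\tau=\{|t|<1\}$, with $0\in M$, on which $t\mapsto\lambda t$ is a holonomy map. Put $\tau_r=\{|t|<r\}$ and $X=M\cap\tau$. Let $\mathcal G$ be the set of injective holonomy maps $g:\tau\to\tau_{1/2}$.

### 4.1. A divergent series

**Proposition 3.** *There is $\sigma>1$ such that $\sum_{g\in\mathcal G}|g'(0)|^\sigma=\infty$.*

*Proof.* Fix $\pi\in\mathcal U$ with $\pi(0)=0\in\tau$. Transport a unit normal vector at $\pi(0)$ by holonomy. This gives a holomorphic section $v$ of the pulled-back normal bundle on $\mathbb D$. The function $\varphi=\log\|v\|$ vanishes at $0$. By compactness of $M$, it is $\Lambda$-Lipschitz for some $\Lambda\ge1$.

Let $z_R(\theta)=\tanh(R/2)e^{i\theta}$ and $\varphi_R(\theta)=\varphi(z_R(\theta))$. Write $\langle\cdot\rangle$ for the average over $\theta$.

*Step 1: Jensen's formula.* Take $\omega$ from Lemma 1. The function $F=\omega\big((\pi'\wedge v)^{\otimes n}\big)$ is holomorphic on $\mathbb D$ and not identically zero. Since $\|\pi'(z)\|\le C/(1-|z|^2)$,
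$$\tfrac1n\log|F(z_R)|\le\varphi_R+R+C .$$

By Hurwitz's theorem, $\omega$ has a zero on every plaque near a given zero. By minimality and compactness, every hyperbolic ball of some fixed radius therefore contains a zero of $F$. So the number $N(R)$ of zeros within distance $R$ of $0$ is at least $ce^R$ for large $R$. Jensen's formula gives
$$\frac{d}{dR}\big\langle\log|F(z_R)|\big\rangle=\frac{N(R)}{\sinh R}\ge c$$
for almost all large $R$. Hence, for some $\varepsilon\in(0,\frac13)$,
$$\langle\varphi_R\rangle\ge-(1-3\varepsilon)R-C.\tag{3}$$

*Step 2: the maximum along a radius.* To apply (D) we must control, for integers $R$, the function $m_R=\max(\varphi_0,\varphi_1,\dots,\varphi_R)$. It satisfies $0\le m_R\le\Lambda R$. Put $p=\varepsilon/\Lambda<1$ and
$$Q_R=e^{p(1-2\varepsilon)R}\langle e^{p\varphi_R}\rangle .$$
By (3) and convexity, $Q_R\to\infty$. So there are infinitely many $R$ with $Q_R=\max_{j\le R}Q_j$, and from now on we consider only these. For them,
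$$\langle e^{pm_R}\rangle\le\sum_{j=0}^R\langle e^{p\varphi_j}\rangle\le(R+1)\,e^{p(1-2\varepsilon)R}\langle e^{p\varphi_R}\rangle .$$
On the other hand, Hölder's inequality and $1\le e^{pm_R}\le e^{\varepsilon R}$ give
$$\langle e^{p\varphi_R}\rangle\le\langle e^{\varphi_R-m_R}e^{pm_R}\rangle^p\langle e^{pm_R}\rangle^{1-p}\le\big(e^{\varepsilon R}\langle e^{\varphi_R-m_R}\rangle\big)^p\langle e^{pm_R}\rangle .$$
Combining the two,
$$\langle e^{\varphi_R-m_R}\rangle\ge(R+1)^{-1/p}e^{-(1-\varepsilon)R}.\tag{4}$$

*Step 3: distinct holonomies.* Let $Z=\pi^{-1}(\tau_{1/4})$. For $z\in Z$, let $h_z$ be the holonomy germ along $\pi([0,z])$. We claim that $h_z=h_w$ implies $z=w$.

Choose points $t_j\to0$ of $\tau$ on the simply connected leaf. By (U), there are $\pi_j\in\mathcal U$ with $\pi_j(0)=t_j$ that converge to $\pi$ along a subsequence. Push the paths $\pi([0,z])$ and $\pi([0,w])$ to leafwise paths starting at $t_j$ and ending on $\tau$. If $h_z=h_w$, these have the same endpoint. So do their lifts, because $\pi_j$ is injective. In the limit, $z=w$.

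*Step 4: counting.* By minimality and compactness, we can choose $z(\theta)\in Z$, measurably in $\theta$, within bounded distance of $z_R(\theta)$. Apply (D) to the radius from $0$ to $z_R(\theta)$, followed by the geodesic to $z(\theta)$. Here $W\le CRe^{m_R(\theta)}$. So, for small $c$, the map $h_{z(\theta)}$ sends the disc of radius $ce^{-m_R(\theta)}/R$ injectively into $\tau_{1/2}$.

Let $k(\theta)$ be the least $k\ge0$ for which $|\lambda|^k$ is at most this radius, and put $g_\theta(t)=h_{z(\theta)}(\lambda^{k(\theta)}t)$. Then
$$g_\theta\in\mathcal G,\qquad k(\theta)\le CR,\qquad |g_\theta'(0)|\ge\frac cR\,e^{\varphi_R(\theta)-m_R(\theta)}\ge e^{-C_0R},$$
with $C_0$ independent of $R$ and $\theta$.

By Step 3, the map $g_\theta$ and the integer $k(\theta)$ determine $z(\theta)$. This point confines $\theta$ to an arc of length $Ce^{-R}$. So each $g\in\mathcal G$ equals $g_\theta$ on a set of measure at most $CRe^{-R}$. With $\sigma=1+\varepsilon/(2C_0)$, inequality (4) gives
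$$\sum_{g\in\mathcal G}|g'(0)|^\sigma\ \ge\ \frac{ce^R}{R}\,e^{-\varepsilon R/2}\,\big\langle|g_\theta'(0)|\big\rangle\ \ge\ cR^{-2-1/p}e^{\varepsilon R/2}.$$
Let $R\to\infty$. ∎

### 4.2. Minimal sets of dimension at most 3

Assume $\dim_H M\le3$, as holds in particular for an analytic hypersurface. We must show that the pseudogroup is not discrete, that $M$ is an analytic hypersurface, and that the foliation is ergodic.

We use two textbook facts [Fa, Chapters 7 and 9].

- Hausdorff dimension is superadditive under products. In particular $\dim_H X\le1$.
- Suppose $N$ contractions of a compact set have disjoint images and satisfy $|g(t)-g(t')|\ge b|t-t'|$. Then their attractor has dimension at least $\log N/\log(1/b)$.

The first argument below follows [BJ] and [DD]. The rescaling in the second is in the spirit of [Na, LR].

**The pseudogroup is not discrete.** We claim that there are holonomy maps $g_j\neq\mathrm{id}$ converging uniformly to the identity on $\tau_{1/2}$. Suppose not, and let $\mathcal G(r)=\{g\in\mathcal G:r\le|g'(0)|<2r\}$.

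The number of $g\in\mathcal G(r)$ with $|g(0)-w|\le8r$ is then at most some $B$ independent of $r$ and $w$. Indeed, the maps $(g-w)/r$ lie in a fixed compact family of univalent functions. Without such a bound we could find pairs $g\ne\tilde g$ whose normalizations converge to the same limit. Then $g^{-1}\circ\tilde g$ would converge to the identity on $\tau_{1/2}$.

So $\mathcal G(r)$ is finite, and it contains at least $\#\mathcal G(r)/B$ maps whose values at $0$ are more than $8r$ apart. By Koebe's estimates, on $\overline{\tau_{1/2}}$ they satisfy
$$|g(t)-g(0)|<4r,\qquad cr|t-t'|\le|g(t)-g(t')|\le Cr|t-t'| .$$
For small $r$ they are contractions of $\overline{\tau_{1/2}}$ with disjoint images, and their attractor lies in $X$. Since $\dim_H X\le1$, we get $\#\mathcal G(r)\le C/r$. Summing over dyadic $r$ contradicts Proposition 3.

**Translations.** We may assume $g_j(0)\ne0$, at the cost of shrinking the common domain. To see this, suppose that $g_j(0)=0$ along a subsequence. The leaf of $0$ is dense and is not the simply connected leaf, so some holonomy germ $h$ satisfies $0<|h(0)|<\frac14$. By the identity theorem, $g_j$ moves $\lambda^{k}h(0)$ for some $k=k_j\ge0$. The maps $\tilde g_j(t)=\lambda^{-k_j}g_j(\lambda^{k_j}t)$ fix $0$ and have derivative tending to $1$, so they tend to the identity. They move $h(0)$. Replace $g_j$ by $h^{-1}\circ\tilde g_j\circ h$.

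Let $\Gamma$ be the pseudogroup on $\mathbb C$ generated by the holonomy on $\tau$ and the global map $t\mapsto\lambda t$. It preserves the closed set $\hat X=\bigcup_{k\ge0}\lambda^{-k}X$, and $\hat X\cap\tau=X$. Let $T$ be the set of $a\in\mathbb C$ such that $t\mapsto t+a$ is a locally uniform limit of elements of $\Gamma$ whose domains exhaust $\mathbb C$. Then $T$ is a closed subgroup of $\mathbb C$, with $\lambda T=T$ and $\hat X+T=\hat X$.

Choose $l_j\to\infty$ with $1\le|\lambda^{-l_j}g_j(0)|\le|\lambda|^{-1}$. The derivatives of the maps $\lambda^{-l_j}g_j(\lambda^{l_j}t)$ tend to $1$, so a subsequence converges to a nonzero translation. Thus $T\ne0$. As $\lambda T=T$, the group $T$ is not discrete, so it contains a real line.

Rotate $t$ so that $\mathbb R\subset T$. Then $\hat X=\mathbb R+iY$ for a closed set $Y\subset\mathbb R$ containing $0$, and $\dim_H Y=0$ because $\dim_H X\le1$. Since $\lambda\mathbb R\subset\hat X$, the number $\lambda$ is real, and $\lambda Y=Y$.

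**Analyticity.** Suppose $Y$ contains some $b\ne0$. By density of the leaf of $0$, there is a holonomy germ $h$ at $0$ with $0<|\operatorname{Im}h(0)|<\frac14$. As $Y$ contains no interval, $h$ sends horizontal segments of $X$ to horizontal segments. So, near $0$, the real-analytic function $\operatorname{Im}h'$ vanishes on the lines $\operatorname{Im}t=\lambda^kb$ for all large $k$. It therefore vanishes identically, and $h'$ is a nonzero real constant.

For large $k$, the two contractions
$$y\mapsto\lambda^ky,\qquad y\mapsto h'(0)\lambda^ky+\operatorname{Im}h(0)$$
send $Y\cap[-\frac12,\frac12]$ into itself with disjoint images. This gives $\dim_H Y>0$, a contradiction.

Hence $X=\mathbb R\cap\tau$. Every leaf of $M$ meets $\tau$ and holonomy is holomorphic, so $M$ is a real-analytic Levi-flat.

**Ergodicity.** A measurable union of leaves gives a $\Gamma$-invariant measurable set $V\subset\hat X=\mathbb R$. Given $a\in\mathbb R$, take $\gamma_j\in\Gamma$ converging to $t\mapsto t+a$. For $\chi\in C_c(\mathbb R)$ and large $j$,
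$$\int_V\chi\,dt=\int_V(\chi\circ\gamma_j)\,|\gamma_j'|\,dt\longrightarrow\int_V\chi(t+a)\,dt .$$
So the measure $1_V\,dt$ is translation invariant, and $V$ is null or conull. This proves Theorem B. ∎

### 4.3. Remark: (H) without Brownian motion

The proof of (H) in [DK] is probabilistic, but (H) also follows from (D) and a theorem of Ghys, Langevin and Walczak ([GLW]; [CC, vol. I, Chapter 13]). Call two points of a complete transversal $(\ell,\delta)$-*separated* if holonomy along some path of length at most $\ell$ moves them $\delta$ apart. The theorem says that $M$ has an invariant measure if, for every $\delta>0$, pairwise separated sets have at most $e^{o(\ell)}$ points.

By (D), this hypothesis holds if holonomy derivatives along paths of length $\ell$ are uniformly $e^{o(\ell)}$. So if there is no invariant measure, there are $\eta>0$ and arbitrarily long paths with $\varphi(\ell)\le-2\eta\ell$, after reversing them if necessary.

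As in Pliss's lemma, discard the part of the path before the maximum of $\varphi(u)+\eta u$. The remaining path has $W\le C$ and holonomy derivative at most $e^{-\eta\ell}$. By (D), its holonomy shrinks a disc of fixed radius by an arbitrarily large factor. By minimality, a further path of bounded length brings the image back into the concentric disc of half the radius. The resulting contraction has an attracting fixed point in $M$, which is (H).

## 5. Proof of Corollary C

This deduction follows [DD] and is included for completeness. If the corollary fails, an oriented finite cover $M'$ of the Levi-flat $M$ is of one of three kinds:

1. a manifold with virtually nilpotent fundamental group;
2. a hyperbolic torus bundle;
3. the unit tangent bundle of a closed oriented hyperbolic surface.

By Kodaira's lemma, $nK_S\sim A+E$ for some $n\ge1$, with $A$ ample and $E$ effective. A compact leaf $L$ of $M$ has flat normal bundle, so $L^2=0$ and hence $E\cdot L\ge0$. By adjunction, $2g(L)-2=K_S\cdot L>0$. Thus $M'$ has no Reeb component. By Novikov's theorem [CC, vol. II, Chapter 9], its leaves are $\pi_1$-injective and no closed transversal is null-homotopic.

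Now $M'$ contains no embedded $\pi_1$-injective closed surface of genus at least $2$. In cases 1 and 2 its fundamental group is virtually solvable. In case 3, Waldhausen's theorem would make such a surface isotopic to one transverse to the fibres, which is impossible as the Euler number is nonzero. So there are no compact leaves.

In case 2, a transversely oriented $C^2$ foliation without compact leaves is topologically conjugate to a weak foliation of the suspension Anosov flow [GS]. In case 3, such a foliation is isotopic to one transverse to the fibres (Thurston, Levitt [Le]). Its Euler number is extremal, so it is topologically conjugate to the weak stable foliation of the geodesic flow [Ma]. Both conclusions contradict Theorem A for the immersed Levi-flat $M'$.

In case 1, let $\nu$ be any invariant measure. By adjunction and flatness of the normal bundle, its Euler characteristic is $-\nu\cdot K_S$. We have $\nu\cdot A>0$. The curve $E$ contains no leaf, by the argument of Lemma 1, so the Poincaré–Lelong formula gives $\nu\cdot E\ge0$ [Gh, Lemma 4.5]. Thus $-\nu\cdot K_S<0$, and (U) applies.

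The leaves in the universal cover of $M'$ are therefore hyperbolic planes. Each meets each lifted flow box in at most one plaque, since otherwise there would be a closed transversal in the universal cover. So a leafwise ball of radius $R$ meets at least $ce^R$ lifted boxes. Hence $\pi_1(M')$ has exponential growth, a contradiction. ∎
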